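\documentclass[11pt, letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{con*}{Construction}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[A short proof for second eigenvalues]{A short proof of the optimal bounds on second eigenvalues of closed hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_g$ be a closed hyperbolic surface of genus $g\geq 3$, and let $\sL_2(X_g)$ be the least length of a multi-geodesic cutting it into three pieces. He and Wu proved that, up to universal constants, $\lambda_2(X_g)$ lies between $\sL_2(X_g)/g^2$ and $\sL_2(X_g)$, and that both extremes occur in every genus. We give a short and elementary proof of this theorem. The lower bound comes from a length--area estimate for level curves in annular covers. It needs no thick--thin decomposition, no elliptic estimates, and no prior bound on the first eigenvalue.
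\end{abstract}

\maketitle

\section{Introduction}

The low eigenvalues of a hyperbolic surface measure how cheaply it can be cut into pieces. Throughout, $X_g$ is a closed, connected, orientable hyperbolic surface of genus $g\geq2$, and
\[0=\lambda_0(X_g)<\lambda_1(X_g)\leq\lambda_2(X_g)\leq\cdots\]
are the eigenvalues of its Laplacian, repeated according to multiplicity.

\begin{definition*}
For $1\leq k\leq 2g-3$, let $\sL_k(X_g)$ be the least total length of a family of pairwise disjoint simple closed geodesics whose complement in $X_g$ has exactly $k+1$ components.
\end{definition*}

\noindent By a theorem of Schoen--Wolpert--Yau \cite{SWY80}, reproved by Dodziuk--Randol \cite{DR86}, the ratio $\lambda_k(X_g)/\sL_k(X_g)$ stays between two positive constants once $g$ is fixed. For $k=1$, Wu--Xue \cite{WX18,WX22} found that the best lower constant has order $1/g^2$. He--Wu \cite{HW22} then determined the order of both constants for $k=2$. The purpose of this article is to give a simpler proof of their main theorem.

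\begin{theorem}[He--Wu]\label{mt-1}
All closed hyperbolic surfaces $X_g$ of genus $g\geq3$ satisfy
\[\frac{\sL_2(X_g)}{g^2}\prec\lambda_2(X_g)\prec\sL_2(X_g).\]
Furthermore, in each genus $g\geq 3$ there are closed hyperbolic surfaces $\sX_g$ and $\sY_g$ with
\[\lambda_2(\sX_g)\asymp\frac{\sL_2(\sX_g)}{g^2}\quad\text{and}\quad\lambda_2(\sY_g)\asymp\sL_2(\sY_g).\]
\end{theorem}

\begin{rem*}
\begin{enumerate}
\item It was noted in \cite{HW22} that the theorem extends to any fixed index $k$. We prove the two inequalities for general $k$, as this takes no more work. In particular, the inequalities of \cite{SWY80} and \cite{WX22} for closed hyperbolic surfaces are reproved here, not assumed.
\item The paper \cite{HW22} also contains a theorem on Neumann eigenvalues and a theorem on random surfaces. We neither use nor reprove them.
\end{enumerate}
\end{rem*}

The lower bound rests on an inequality for a single function. To state it, call an open subset of $X_g$ \emph{elementary} if the fundamental group of each of its components has cyclic, possibly trivial, image in $\pi_1(X_g)$. A \emph{curve system} $C$ is a finite, possibly empty, union of disjoint smooth simple closed curves. Let $C^*$ be the set of closed geodesics freely homotopic to non-contractible components of $C$, and let $\ell^*(C)$ be their total length. Curves are unoriented, and each geodesic is counted once.

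\begin{theorem}\label{mt-2}
Let $f\in C^\infty(X_g)$ and $L>0$. Assume that $\ell^*(f^{-1}(t))\geq L$ for every regular value $t>0$ for which $\{f>t\}$ is not elementary. Then $f^+=\max\{f,0\}$ satisfies
\[\|f^+\|\leq\Big(2+\frac{11g}{\sqrt L}\Big)\|\nabla f^+\|.\]
\end{theorem}

\noindent The only earlier proof of Theorem \ref{mt-1} that we know of is the one in \cite{HW22}. It cuts $X_g$ along a multi-geodesic realizing $\sL_1(X_g)$ and estimates the Neumann eigenvalues of the two sides. This uses the theorem of \cite{WX22}, an extension of its proof to bordered surfaces, a logarithmic bound on $\sL_2(X_g)$, and a case analysis on boundary lengths and collar widths. The surface $\sY_g$ is built there from theorems of Mirzakhani, Brooks and Parlier. None of these ingredients is needed below.

\subsection*{Strategy on the proof.} We describe the two halves of the argument, together with the origin of the ideas in them.

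\underline{Optimal lower bound:} as in Cheeger's inequality \cite{Che70}, we sweep through the level sets of a function $f$. Above the height $T$ where $\{f>t\}$ becomes elementary, the spectral bound $\frac14$ for hyperbolic cylinders applies; disks and annuli play the same role in Otal--Rosas \cite{OR09}. To bound $T$, we sort the level curves by homotopy class and lift each class to its annular cover. There we use the length--area method, as in Maskit's comparison of hyperbolic and extremal length \cite{Mas85}. At most $3g-3$ classes occur, and we sum over them by Cauchy--Schwarz, as Wu--Xue \cite{WX22} do for thin collars. The gain is that annular covers treat short and long geodesics alike. This proves Theorem \ref{mt-2}. (Extremal length was applied to small eigenvalues in a different way, through paths joining two disks, by Gross--Lachman--Nachmias \cite{GLN24}.)

Next, the localization method of Lee--Oveis Gharan--Trevisan \cite{LOT14} gives three functions living on disjoint sets, with Rayleigh quotients $\prec\lambda_2(X_g)$. One of them must satisfy the hypothesis of Theorem \ref{mt-2} with $L=\sL_2(X_g)/3$. For $\sX_g$ we take cyclic covers of a fixed surface, a source of small eigenvalues that goes back to Randol \cite{Ran74}.

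\underline{Optimal upper bound:} the inequality follows from cut-off functions, as in \cite{SWY80,HW22}. For $\sY_g$ we attach two nearly pinched handles to an arbitrary surface of genus $g-2$. This is suggested by the asymptotics of eigenvalues under pinching \cite{Bur88}, but the verification only needs our lower bound in genus $4$.

\subsection*{Notations.} We write $a\prec b$ or $b\succ a$ when $a\leq Cb$ for a universal constant $C$, and $a\asymp b$ when both $a\prec b$ and $b\prec a$. The $L^2$ norm is $\|\cdot\|$, and $\sR(u)=\|\nabla u\|^2/\|u\|^2$ is the Rayleigh quotient of $u\neq0$. The length of a closed geodesic $\gamma$ is $\ell_\gamma$. A value that a function does not attain counts as a regular value.

\subsection*{Plan of the paper.} Section \ref{s-pre} collects textbook facts and two easy lemmas. Theorem \ref{mt-2} is proved in Section \ref{s-ray}. Sections \ref{s-low} and \ref{s-up} contain the lower and the upper half of Theorem \ref{mt-1}.

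\tableofcontents

\section{Preliminaries}\label{s-pre}

\subsection*{Bounds on $\sL_k(X_g)$} We use the following classical facts.
\begin{enumerate}
\item[(F1)] A non-contractible simple closed curve in $X_g$ is freely homotopic to a unique closed geodesic, which is simple. Disjoint curves give equal or disjoint geodesics. A family of pairwise disjoint simple closed geodesics has at most $3g-3$ members, with equality for pants decompositions \cite[Chapters 1 and 4]{Bus92}.
\item[(F2)] A contractible simple closed curve bounds a disk, and two disjoint homotopic non-contractible ones bound an annulus. If the components of a curve system $C$ are non-contractible and pairwise non-homotopic, then a homeomorphism of $X_g$ carries them onto the geodesics in $C^*$ \cite[Appendix]{Bus92}, \cite{FM12}.
\item[(F3)] (Bers' theorem) $X_g$ has a pants decomposition by geodesics of length at most $26(g-1)$ \cite[Chapter 5]{Bus92}.
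\item[(F4)] Distinct simple closed geodesics of length at most $1$ are disjoint \cite[Section 4.1]{Bus92}.
\item[(F5)] The interior of a hyperbolic pair of pants with geodesic boundary is cut by three geodesics, spiralling towards the boundary, into two open ideal triangles \cite{Thu80}.
\end{enumerate}
Only (F1)--(F3) enter the lower bound. Note that disks and annuli are elementary, and so is every open subset of an elementary set.

\begin{lemma}\label{l-top}
Let $1\leq k\leq 2g-3$ and let $C$ be a curve system. If $X_g\setminus C$ has at least $k+1$ non-elementary components, then $\sL_k(X_g)\leq\ell^*(C)$.
\end{lemma}

\begin{proof}
If $C$ contains a contractible curve, then an innermost one bounds a disk component of $X_g\setminus C$; delete that curve. If $C$ contains no contractible curve but contains two homotopic curves, then two consecutive curves in the annulus between them bound an annular component of $X_g\setminus C$; delete one of these two. Each deletion merges an elementary component with its neighbor. So it does not decrease the number of non-elementary components, and it does not change $C^*$.

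When no further deletion is possible, (F2) shows that the geodesics in $C^*$ cut $X_g$ into at least $k+1$ components. Discarding one geodesic lowers the number of components by at most one. Hence some subfamily of $C^*$ gives exactly $k+1$.
\end{proof}

Applying the lemma to the pants decomposition in (F3), we get the crude bound
\begin{equation}\label{e-bers}
\sL_k(X_g)\leq 78g^2.
\end{equation}

\subsection*{Eigenvalues of the Laplacian} By the min-max principle, $\lambda_k(X_g)$ is at most the maximum of $\sR$ on any $(k+1)$-dimensional space of Lipschitz functions. In particular, if $u_0,\dots,u_k$ are nonzero Lipschitz functions and the sets $\{u_i\neq0\}$ are pairwise disjoint, then
\begin{equation}\label{e-max}
\lambda_k(X_g)\leq\max_i\sR(u_i).
\end{equation}
For a compact connected surface $N$ with smooth boundary, let $\sigma_1(N)>0$ be its first positive Neumann eigenvalue, that is, the minimum of $\sR$ on functions of mean zero. If a simple closed geodesic cuts $X_g$ into $N_1$ and $N_2$, then
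\begin{equation}\label{e-min}
\lambda_2(X_g)\geq\min\{\sigma_1(N_1),\sigma_1(N_2)\},
\end{equation}
because some nonzero combination of the first three eigenfunctions has mean zero on both pieces.

The next lemma is the well-known version for cylinders of McKean's inequality \cite{McK70}.

\begin{lemma}\label{l-cyl}
If $u$ is Lipschitz and has compact support in an elementary open subset of $X_g$, then $\|u\|\leq2\|\nabla u\|$.
\end{lemma}

\begin{proof}
It suffices to treat one component of the open set. By the lifting criterion, this component embeds isometrically in a cover of $X_g$ with infinite cyclic fundamental group. Such a cover is a cylinder $\R\times(\R/\ell\Z)$ with metric $d\rho^2+\cosh^2\!\rho\,ds^2$. Extend $u$ by zero and integrate by parts in $\rho$. Since $|\sinh\rho|\leq\cosh\rho$,
\[\|u\|^2=\iint u^2\cosh\rho\,d\rho\,ds=-2\iint u\,\partial_\rho u\,\sinh\rho\,d\rho\,ds\leq2\|u\|\,\|\nabla u\|.\qedhere\]
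\end{proof}

\section{Uniform lower bounds for Rayleigh quotients}\label{s-ray}

This section is devoted to Theorem \ref{mt-2}. The main step is the following length--area estimate. By Sard's theorem its integrand is defined for almost every $t$.

\begin{lemma}\label{l-la}
Every $f\in C^\infty(X_g)$ satisfies
\[\int_0^\infty\sqrt{\ell^*(f^{-1}(t))}\,dt\leq\sqrt{3\pi(g-1)}\;\|\nabla f^+\|.\]
\end{lemma}

\begin{proof}
The positive regular values of $f$ form an open set. Over each of its component intervals $J$ the map $f$ is a proper submersion. So $f^{-1}(J)$ is a finite disjoint union of open annuli $S^1\times J$, on each of which $f$ is the projection to $J$. As $J$ varies, we obtain countably many disjoint annuli in $\{f>0\}$.

For a simple closed geodesic $\gamma$, let $U_\gamma$ be the union of those annuli whose level circles are freely homotopic to $\gamma$, and put
\[I_\gamma=f(U_\gamma),\qquad E_\gamma=\int_{U_\gamma}|\nabla f|^2.\]
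The sets $U_\gamma$ are disjoint. Hence $\sum_\gamma E_\gamma\leq\|\nabla f^+\|^2$, and by (F1) at most $3g-3$ of them are non-empty.

The cover of $X_g$ associated with $\gamma$ is $\mathbb H/\langle z\mapsto e^{\ell_\gamma}z\rangle$. The map $z\mapsto\log z$ identifies it conformally with the flat cylinder $(\R/\ell_\gamma\Z)\times(0,\pi)$, whose area is $\pi\ell_\gamma$. Each annulus of $U_\gamma$ lifts homeomorphically to this cover. Choose one lift of each. The lifts are disjoint because their projections are, so we may regard $U_\gamma$ as a subset of the flat cylinder. Every level circle in $U_\gamma$ is non-contractible in the cylinder, and therefore has flat length at least $\ell_\gamma$.

Let $\nabla_0$ and $dA_0$ refer to the flat metric, and let $|I_\gamma|$ be the measure of the open set $I_\gamma$. The coarea formula, Cauchy--Schwarz and the conformal invariance of the Dirichlet integral give
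\[\ell_\gamma|I_\gamma|\leq\int_{U_\gamma}|\nabla_0f|\,dA_0\leq\sqrt{\pi\ell_\gamma}\,\sqrt{E_\gamma}.\]
For a regular value $t>0$ we have $\ell^*(f^{-1}(t))=\sum_{\gamma:\,t\in I_\gamma}\ell_\gamma$. Since the square root is subadditive, it follows that
\begin{align*}
\int_0^\infty\sqrt{\ell^*(f^{-1}(t))}\,dt&\leq\sum_\gamma\sqrt{\ell_\gamma}\,|I_\gamma|\leq\sum_\gamma\sqrt{\pi E_\gamma}\\
&\leq\sqrt{\pi(3g-3)}\;\|\nabla f^+\|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-2}]
Let $T\geq0$ be the infimum of all $t>0$ for which $\{f>t\}$ is elementary. It is finite, as the empty set is elementary. If $s>t>T$, then $(f-s)^+$ has compact support in the elementary set $\{f>t\}$. Applying Lemma \ref{l-cyl} and letting $s\downarrow T$, we get
\[\|(f-T)^+\|\leq2\|\nabla f^+\|.\]
For $0<t<T$ the set $\{f>t\}$ is not elementary. So the hypothesis and Lemma \ref{l-la} give
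\[T\sqrt L\leq\sqrt{3\pi(g-1)}\;\|\nabla f^+\|.\]
Finally, $f^+\leq(f-T)^++T$ and $\area(X_g)=4\pi(g-1)$. Therefore
\[\|f^+\|\leq\|(f-T)^+\|+T\sqrt{4\pi(g-1)}\leq\Big(2+\frac{\sqrt{12}\,\pi(g-1)}{\sqrt L}\Big)\|\nabla f^+\|,\]
and $\sqrt{12}\,\pi<11$.
\end{proof}

\section{Optimal lower bounds for second eigenvalues}\label{s-low}

The lower half of Theorem \ref{mt-1} is contained in the following statement.

\begin{theorem}[Optimal lower bound]\label{t-low}\leavevmode
\begin{enumerate}
\item For each $k\geq1$ there is $c_k>0$, depending only on $k$, such that every $X_g$ with $2g-3\geq k$ satisfies
\[\lambda_k(X_g)\geq c_k\frac{\sL_k(X_g)}{g^2}.\]
\item In each genus $g\geq3$ there is a surface $\sX_g$ with $\lambda_2(\sX_g)\asymp\sL_2(\sX_g)/g^2$.
\end{enumerate}
\end{theorem}

We first show that \eqref{e-max} can be reversed up to a constant. For graphs this is due to Lee--Oveis Gharan--Trevisan \cite{LOT14}; see Miclo \cite{Mic15} for the passage to manifolds. We follow the idea of \cite{LOT14} of projecting the eigenfunctions radially to a sphere. Since the size of the constant does not matter here, a covering argument can replace the random partitions used there.

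\begin{lemma}\label{l-loc}
For each $k\geq1$ there are $f_0,\dots,f_k\in C^\infty(X_g)$ such that the sets $\{f_i>0\}$ are non-empty and pairwise disjoint, and
\[\sR(f_i^+)\leq A_k\lambda_k(X_g),\]
where $A_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $F=(\phi_0,\dots,\phi_k):X_g\to\R^{k+1}$, where the $\phi_j$ are real orthonormal eigenfunctions for $\lambda_0,\dots,\lambda_k$. As $\phi_0$ is a nonzero constant, $F$ never vanishes. Define a measure of total mass $k+1$ on the unit sphere $S^k$ by
\[\mu(B)=\int_{\{F/|F|\in B\}}|F|^2.\]
Let $B(v,r)$ be the open cap with center $v\in S^k$ and angular radius $r<\pi/2$. Since $\int_{X_g}\langle F,v\rangle^2=1$, we have
\begin{equation}\label{e-cap}
\mu(B(v,r))\leq\frac1{\cos^2r}.
\end{equation}

Define $\delta\in(0,\pi/10)$ by $\cos^2(5\delta)=k/(k+\frac12)$, and cover $S^k$ by $N=N(k)$ caps of radius $\delta$. Call one of these caps \emph{heavy} if its mass is at least $\frac1{2N}$. The union of the heavy caps has mass greater than $k+\frac12$. Among their centers choose a maximal set with pairwise distances at least $4\delta$. The caps of radius $5\delta$ about the chosen points cover all heavy caps, while by \eqref{e-cap} any $k$ of them have total mass at most $k+\frac12$. So at least $k+1$ points $v_0,\dots,v_k$ were chosen. Put
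\[f_i=\langle F,v_i\rangle-\cos(2\delta)\,|F|.\]
Then $f_i>0$ exactly where $F/|F|\in B(v_i,2\delta)$, and these caps are disjoint. Where $F/|F|$ lies in the heavy cap $B(v_i,\delta)$, we have $f_i\geq(\cos\delta-\cos2\delta)|F|$. Also $|\nabla f_i|^2\leq4\sum_j|\nabla\phi_j|^2$ everywhere. Hence
\[\|f_i^+\|^2\geq\frac{(\cos\delta-\cos2\delta)^2}{2N}\quad\text{and}\quad\|\nabla f_i^+\|^2\leq4k\lambda_k(X_g).\qedhere\]
\end{proof}

\begin{proof}[Proof of Part $(1)$ of Theorem \ref{t-low}]
Take $f_0,\dots,f_k$ from Lemma \ref{l-loc} and set $L=\sL_k(X_g)/(k+1)$. We claim that some $f_i$ satisfies the hypothesis of Theorem \ref{mt-2}.

If not, each $f_i$ has a regular value $t_i>0$ such that $\{f_i>t_i\}$ is not elementary and $\ell^*(f_i^{-1}(t_i))<L$. Because the sets $\{f_i>0\}$ are disjoint, $C=\bigcup_if_i^{-1}(t_i)$ is a curve system, and $\ell^*(C)<\sL_k(X_g)$. Each of the $k+1$ disjoint open sets $\{f_i>t_i\}$ misses $C$ and has its boundary in $C$. It is therefore a union of components of $X_g\setminus C$, at least one of which is not elementary. This contradicts Lemma \ref{l-top} and proves the claim.

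By \eqref{e-bers} we have $2\leq18g/\sqrt L$. So Theorem \ref{mt-2}, applied to this $f_i$, yields
\[A_k\lambda_k(X_g)\geq\sR(f_i^+)\geq\frac{L}{(29g)^2}=\frac{\sL_k(X_g)}{29^2(k+1)g^2}.\qedhere\]
\end{proof}

\begin{con*}[for $\sX_g$]
Fix, once and for all, a closed hyperbolic surface $S$ of genus $2$ and a smooth map $h:S\to\R/\Z$ that is surjective on fundamental groups. Put $n=g-1$ and
\[\sX_g=\{(x,s)\in S\times(\R/n\Z):\ h(x)\equiv s \bmod 1\}.\]
This is a connected $n$-sheeted cover of $S$. With the lifted metric it is a closed hyperbolic surface of genus $g$.
\end{con*}

\begin{proof}[Proof of Part $(2)$ of Theorem \ref{t-low}]
The single surface $\sX_3$ only affects the constants, so let $n\geq3$. Consider the functions
\[u=a+b\cos(2\pi s/n)+c\sin(2\pi s/n),\qquad a,b,c\in\R.\]
Averaging over the isometries $(x,s)\mapsto(x,s+j)$, $j\in\Z/n\Z$, shows that the mean of $u^2$ is $a^2+\frac12(b^2+c^2)$. With $K=\max_S|\nabla h|$ we have $|\nabla u|^2\leq(2\pi K/n)^2(b^2+c^2)$. The min-max principle gives
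\[\lambda_2(\sX_g)\leq\frac{8\pi^2K^2}{n^2}\prec\frac1{g^2}.\]
Closed geodesics of $\sX_g$ project to closed geodesics of $S$, so $\sL_2(\sX_g)$ is at least the systole of $S$. Thus $\lambda_2(\sX_g)\prec\sL_2(\sX_g)/g^2$. The reverse inequality is Part (1).
\end{proof}

\section{Optimal upper bounds for second eigenvalues}\label{s-up}

It remains to prove the upper half of Theorem \ref{mt-1}.

\begin{theorem}[Optimal upper bound]\label{t-up}\leavevmode
\begin{enumerate}
\item For every $X_g$ and $1\leq k\leq2g-3$, we have $\lambda_k(X_g)\prec\sL_k(X_g)$.
\item In each genus $g\geq3$ there is a surface $\sY_g$ with $\lambda_2(\sY_g)\asymp\sL_2(\sY_g)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Part $(1)$ of Theorem \ref{t-up}]
Write $L=\sL_k(X_g)$.

\underline{Case-1:} $L\geq1$. By (F5), $X_g$ contains $4g-4\geq k+1$ disjoint open ideal triangles. All ideal triangles are isometric, so we may place a copy of one fixed bump function in each. Then \eqref{e-max} gives $\lambda_k(X_g)\prec1\leq L$.

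\underline{Case-2:} $L<1$. Let $\Gamma$ be a multi-geodesic of length $L$ that cuts $X_g$ into $M_0,\dots,M_k$. By Gauss--Bonnet, $\area(M_i)\geq2\pi$. The $1$-neighborhood of $\Gamma$ is the image of $[-1,1]\times\Gamma$ under the normal exponential map, so its area is at most $2L\sinh1\leq\pi L$. Let $u_i=\min\{1,\dist(\cdot,\Gamma)\}$ on $M_i$, and $u_i=0$ elsewhere. Then
\[\|\nabla u_i\|^2\leq\pi L\quad\text{and}\quad\|u_i\|^2\geq2\pi-\pi L\geq\pi,\]
so \eqref{e-max} gives $\lambda_k(X_g)\leq L$.
\end{proof}

\begin{con*}[for $\sY_g$]
Let $Z$ be any compact hyperbolic surface of genus $g-2$ whose boundary is a single geodesic of length $1$, and put
\[\epsilon=\min\{1,\sigma_1(Z)\}>0.\]
Form a one-holed torus from a pair of pants with boundary lengths $(\epsilon,1,1)$ by gluing the last two boundary curves to each other. Attach two such tori to the first two boundary curves of a pair of pants with boundary lengths $(\epsilon,\epsilon,1)$. The result $N_\epsilon$ has genus $2$ and one boundary geodesic, of length $1$. Let $\sY_g$ be obtained by gluing $Z$ to $N_\epsilon$. All twists are arbitrary.
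\end{con*}

\begin{proof}[Proof of Part $(2)$ of Theorem \ref{t-up}]
The boundaries of the two tori cut $\sY_g$ into three pieces, so $\sL_2(\sY_g)\leq2\epsilon$.

The double $D$ of $N_\epsilon$ is a closed hyperbolic surface of genus $4$. It has a pants decomposition whose curves have length $\epsilon$ or $1$. Every other simple closed geodesic of $D$ meets one of these curves by (F1), and so is longer than $1$ by (F4). Hence $\sL_1(D)\geq\epsilon$. A function of mean zero on $N_\epsilon$ extends by reflection to a function of mean zero on $D$ with the same Rayleigh quotient. Theorem \ref{t-low}, with $k=1$ and genus $4$, therefore gives
\[\sigma_1(N_\epsilon)\geq\lambda_1(D)\geq\frac{c_1}{16}\,\epsilon.\]
Since $\sigma_1(Z)\geq\epsilon$, we conclude from \eqref{e-min} that
\[\lambda_2(\sY_g)\geq\min\Big\{1,\frac{c_1}{16}\Big\}\,\epsilon\succ\sL_2(\sY_g).\]
The reverse inequality is Part (1).
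\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-1}]
Combine Theorems \ref{t-low} and \ref{t-up}, taking $k=2$.
\end{proof}

\begin{rem*}
The examples $\sY_g$ of \cite{HW22} have the further property $\lambda_2\asymp\sL_2\asymp1$, which Theorem \ref{mt-1} does not ask for. Buser's construction \cite{Bus78} gives this too, if one accepts the existence of cubic expanders. By \cite{Bol88} and the discrete Cheeger inequality, for each $g\geq3$ there is a connected simple cubic graph on $2g-2$ vertices such that $\sum_va_v^2\prec\sum_{v\sim w}(a_v-a_w)^2$ whenever $\sum_va_v=0$. Along its edges, glue without twist copies $P_v$ of the pair of pants with boundary lengths $(1,1,1)$. Let $u$ have mean zero on the resulting surface, and let $a_v$ be its mean on $P_v$. The Poincar\'e inequalities on the fixed surfaces $P_v$ and $P_v\cup P_w$, $v\sim w$, give
\[\sum_v\int_{P_v}(u-a_v)^2\prec\|\nabla u\|^2\quad\text{and}\quad\sum_{v\sim w}(a_v-a_w)^2\prec\|\nabla u\|^2.\]
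Hence $\lambda_1\succ1$. Cutting out two pairs of pants shows that $\sL_2\leq6$, so $1\prec\lambda_2\prec\sL_2\leq6$.
\end{rem*}

\end{document}
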